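# The Energy of Magnetic Charge in the Standard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electroweak theory has no regular magnetic monopoles, so any magnetic charge must sit in a core where the theory fails. We determine the least energy of the electroweak fields outside the core at large charge, without assuming any symmetry, boundary condition or field equation. A connected core carries $n\neq0$ Dirac units at finite exterior energy exactly when its capacity $c$ is positive. The least energy is then $\pi n^2/(2g'^2c)+\Gamma(|n|/2)^{3/2}+o(|n|^{3/2})$. The constant $\Gamma$ is independent of the core, and it also gives the least subtracted energy of a point monopole. We find $\Gamma$ in closed form when $m_H\le m_Z$. For the measured masses we prove upper and lower bounds which differ by about one per cent and give $1.92<\Gamma/{\rm TeV}<1.95$. We also prove that all fields of nearly minimal energy around a point monopole have the electroweak corona predicted by Maldacena, and we find both of its radii.

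## 1 Introduction

Magnetic monopoles are among the few objects which could probe the global structure of the Standard Model (SM). Battye [1] has recently used the Hopf fibration of the Higgs doublet to show that the electroweak theory (EWT) has no regular isolated monopole, because the hypercharge flux cannot be extended through a smooth interior. Magnetic charge therefore needs a core. This could be the point singularity of the Cho–Maison (CM) monopole [2], a region of new physics, or a black hole. The obstruction leaves open how much energy the surrounding electroweak fields must carry.

We absorb the couplings into the gauge potentials, so that $D_i=\partial_i+\frac i2({\bf W}_i\cdot\boldsymbol\sigma+Y_i)$, and write ${\bf B}$ and $B_Y$ for the $SU(2)_L$ and hypercharge magnetic fields. The static energy density is

$$
{\cal E}=\frac{|B_Y|^2}{2g'^2}+\frac{|{\bf B}|^2}{2g^2}+|D\Phi|^2+V_0(1-\rho)^2,\qquad \rho=\frac{2|\Phi|^2}{v^2},\qquad V_0=\frac{m_W^2m_H^2}{2g^2}. \tag{1.1}
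$$

Here $m_W=gv/2$, $m_Z=\sqrt{g^2+g'^2}\,v/2$ and $e^{-2}=g^{-2}+g'^{-2}$. The parameters $g,g',v,m_H$ are arbitrary positive numbers. Electric fields and time derivatives only add to the energy.

A *core* is a compact connected set $K\subset\mathbb R^3$. A *configuration* is a smooth connection on a $U(2)$ bundle over $\mathbb R^3\setminus K$, together with a smooth Higgs field. Nothing is assumed near $K$ or at infinity, and $\Phi$ may vanish. Since $Y$ is the connection on the determinant bundle, the flux of $B_Y$ through a large sphere is $2\pi n$ with $n\in\mathbb Z$. When the massive fields decay, the electromagnetic flux is $2\pi n/e$, and the CM monopole has $n=2$. By charge conjugation we take $n>0$. We write $E_n(K)$ for the infimum of the energy outside $K$ at charge $n$.

For a ball of radius $a$, the argument of ref. [1] gives $E_n\ge\pi n^2/(2g'^2a)$, whose divergence as $a\to0$ is the energetic form of the obstruction. Our objective is to replace this inequality with an asymptotic formula. We will prove four statements.

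**(A) General cores.** Let $c$ be the Newtonian capacity of $K$, normalized to equal the radius for a ball. Then $E_n(K)$ is finite if and only if $c>0$. In that case, as $n\to\infty$,

$$
E_n(K)=\frac{\pi n^2}{2g'^2c}+\Gamma\Big(\frac n2\Big)^{3/2}+o(n^{3/2}),\qquad \Gamma=2\pi\int_0^\infty f(b)\,b^{-5/2}\,db. \tag{1.2}
$$

The function $f$ is a planar ground state energy density, defined in section 3, and does not depend on $K$.

**(B) Spherical and point cores.** Let $p_n$ be $0$ for even $n$ and $1$ for odd $n$, and put

$$
T(r)=\int_{S_r}{\cal E}\,dS-\frac{\pi}{2r^2}\Big(\frac{n^2}{g'^2}+\frac{p_n}{g^2}\Big), \tag{1.3}
$$

where $S_r$ is the sphere of radius $r$. Then $T\ge0$. If $M_n(a)$ is the infimum of $\int_a^\infty T\,dr$ over configurations in $r>a$, then

$$
M_n(a)=\int_a^\infty4\pi r^2f\Big(\frac n{2r^2}\Big)dr+o(n^{3/2}),\qquad\text{uniformly in }a\ge0. \tag{1.4}
$$

In particular, a point monopole has $M_n(0)=\Gamma(n/2)^{3/2}+o(n^{3/2})$.

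**(C) The constant.** For $m_H\le m_Z$,

$$
\Gamma=\frac{16\pi}{3g^2}\,\frac{m_W\sqrt{m_Hm_Z}}{m_W+m_Z}. \tag{1.5}
$$

For $m_H>m_Z$ it lies between the explicit bounds (3.11) and (3.12). With $m_W=80.4$ GeV, $m_H=125.2$ GeV and $v=246.2$ GeV these give

$$
1.92\ {\rm TeV}<\Gamma<1.95\ {\rm TeV}. \tag{1.6}
$$

**(D) The corona.** Consider point monopoles whose subtracted energies are within $o(n^{3/2})$ of $M_n(0)$. On average, $\rho\to0$ exactly in a region $r<r_2$, and $\rho\to1$ exactly in a region $r>r_1$. For $m_H\ge m_Z$ the radii are $r_2=\sqrt{n/2}/m_H$ and $r_1=\sqrt{n/2}/m_W$. The precise statement, for all masses, is in section 4.4.

The physical picture behind these results has a substantial history. Ambjørn and Olesen [3] showed that a strong magnetic field first condenses the W bosons and then restores the symmetry, and they found Bogomolny equations at $m_H=m_Z$. Maldacena [4] applied this to large charges, predicting the radii in (D) and an energy of order $n^{3/2}$. Bai, Berger, Korwar and Orlofsky [5] estimated its coefficient from the vacuum energy of the symmetric region. Gervalle and Volkov [6,7] constructed axially symmetric monopoles and black holes numerically, and estimated the monopole energy using a bubble with a thin wall. There are also Bogomolny bounds linear in the charge, such as that of Blaschke and Beneš [8].

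To our knowledge, no lower bound of order $n^{3/2}$ has been proved for the subtracted energy, and its coefficient has not been determined. An ansatz cannot settle this question, since non-Abelian monopoles with $n>2$ are not spherically symmetric and the stable ones are not expected to be axially symmetric either [6,7]. We instead reduce the problem to a planar thermodynamic limit, a strategy familiar from Ginzburg–Landau theory [9]. The additional work here is to cut and join arbitrary non-Abelian fields at a cost proportional to the area of the cut.

Throughout, $C$ denotes a constant which may depend on the parameters of the theory and on a fixed core, but not on $n$. In error estimates, lengths are measured in units of $m_W^{-1}$.

## 2 Singular cores

In this section we separate the part of the energy which diverges as the core shrinks.

### 2.1 Which cores can carry a magnetic charge?

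The first step is Thomson's principle from electrostatics. The capacity is defined by $4\pi c=\inf\int|\nabla\chi|^2$, over smooth compactly supported functions $\chi$ which equal one near $K$. Applying the divergence theorem to $(1-\chi)B_Y$ gives

$$
2\pi n=-\int\nabla\chi\cdot B_Y. \tag{2.1}
$$

If $c=0$, the Cauchy–Schwarz inequality shows that $B_Y$ is not square integrable, and so $E_n(K)=\infty$. This applies, for example, to a point or a string of finite length, however singular the fields are there.

Now suppose that $c>0$. The gradients of a minimizing sequence converge in $L^2$ to $\nabla U$, where $U(x)=c\int d\nu(y)/|x-y|$ and $\nu$ is a probability measure on $K$ [10]. Define $B_K=-n\nabla U/(2c)$. For any configuration of finite energy, passing to the limit in (2.1) gives $\int B_Y\cdot B_K=\int|B_K|^2=\pi n^2/c$. Hence

$$
\int_{\mathbb R^3\setminus K}{\cal E}=\frac{\pi n^2}{2g'^2c}+\int_{\mathbb R^3\setminus K}{\cal F}_K, \tag{2.2}
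$$

where ${\cal F}_K\ge0$ is (1.1) with $|B_Y|^2$ replaced by $|B_Y-B_K|^2$.

The winding number of a closed surface in $\mathbb R^3\setminus K$ is the same about every point of the connected set $K$. All fluxes of $B_K/n$ therefore lie in $2\pi\mathbb Z$, and $B_K/n$ is the curvature of a line bundle ${\cal L}$. The configuration $\Phi=(0,v/\sqrt2)$ on ${\cal L}^n\oplus\mathbb C$ has $D\Phi=0$ and energy $\pi n^2/(2e^2c)$. This proves the finiteness criterion in (A).

### 2.2 The divergence at a point core

The hypercharge energy on $S_r$ is at least $\pi n^2/(2g'^2r^2)$. For odd $n$ the $SU(2)_L$ field cannot be screened completely either, and a standard holonomy argument quantifies this.

Fix frames at the two poles, and let $P(\varphi)\in U(2)$ be the parallel transport along the meridian of longitude $\varphi$. Up to sign, $P^{-1}dP/d\varphi$ is the integral of the curvature along that meridian, transported to the pole. Thus $\det P$ winds $\pm n$ times. For odd $n$, the path $P/\sqrt{\det P}$ joins antipodal points of the unit sphere $SU(2)$. Its length is at least $\pi$ and at most $\frac12\int_{S_r}|{\bf B}|$, so that $\int_{S_r}|{\bf B}|^2\ge\pi/r^2$. For every $n$ we conclude that

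$$
T(r)\ge V_0\int_{S_r}(1-\rho)^2\ge0. \tag{2.3}
$$

## 3 Electroweak fields at fixed hypercharge flux

We now consider fields on a surface, where $B_Y$ and each $B^a$ have a single component. Angle brackets denote averages. Let ${\cal F}_b$ be (1.1) with $B_Y^2$ replaced by $(B_Y-b)^2$. When $\langle B_Y\rangle=b$ we have $\langle{\cal E}\rangle=b^2/(2g'^2)+\langle{\cal F}_b\rangle$.

### 3.1 The ground state energy density

For real $b$, let $Y_b=\frac b2(x_1dx_2-x_2dx_1)$. A *cell* is a square $Q_L=[-L/2,L/2]^2$ carrying fields $(Y_b+y,{\bf W},\Phi)$, where the perturbation $(y,{\bf W},\Phi)$ is smooth and supported in the interior. Taking the infimum over cells of all sizes, we define

$$
\varepsilon(b)=\inf\langle{\cal E}\rangle,\qquad f(b)=\varepsilon(b)-\frac{b^2}{2g'^2}=\inf\langle{\cal F}_b\rangle. \tag{3.1}
$$

The zero perturbation shows that $0\le f\le V_0$.

The infimum is unchanged if we only require that $y$, ${\bf W}$ and $\Phi$, extended by zero, are bounded and have bounded exterior derivatives as distributions. Indeed, under mollification the fields converge in $L^4$ and their exterior derivatives in $L^2$, so the energy converges, while the support grows arbitrarily little. We may therefore join fields along a line whenever $\Phi$ and the tangential components of the potentials agree.

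We next show that $\varepsilon$ is convex. Let $b=qb'+(1-q)b''$ with $0<q<1$, and divide a large square $Q_\Lambda$ into vertical strips of widths $q\Lambda$ and $(1-q)\Lambda$. Take $y=k(x_1)dx_2$, where $k$ is continuous, vanishes at both ends, and has slopes $b'-b$ and $b''-b$ in the two strips. Its tangential component vanishes on $\partial Q_\Lambda$, and the strips carry uniform fields $b'$ and $b''$.

Tile the strips with copies of any fixed cells for $b'$ and $b''$, using a hypercharge gauge transformation on each copy to match the background. The uncovered area is $O(\Lambda)$ and has bounded energy density. Letting $\Lambda\to\infty$ and optimizing the two cells gives $\varepsilon(b)\le q\varepsilon(b')+(1-q)\varepsilon(b'')$. In particular, $\varepsilon$ and $f$ are locally Lipschitz.

### 3.2 Cutting a cell out of an arbitrary field

Take any smooth field on $Q_L$, with $L\ge1$ and total flux $\phi=\int B_Y$. We claim that

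$$
(L+2)^2\,\varepsilon\Big(\frac{\phi}{(L+2)^2}\Big)\le\int_{Q_L}{\cal E}+C\int_{\partial Q_L}(1+{\cal E})\,ds, \tag{3.2}
$$

where $s$ is arc length and $C$ is independent of $L$ and of the field.

The $SU(2)_L$ holonomy around the boundary can be written as $\exp(-2iL\,{\bf k}\cdot\boldsymbol\sigma)$ with $|{\bf k}|\le\pi/(2L)$. A periodic gauge transformation on the boundary therefore brings the tangential potentials to the form ${\bf W}={\bf k}\,ds$ and $Y=\phi\,ds/(4L)$. Its hypercharge part is given by a single-valued real function, and $\pi_1(SU(2))=0$. It therefore extends to a Lipschitz gauge transformation of $Q_L$. Let $\Phi_0(s)$ be the boundary value of the Higgs field in this gauge.

Parameterize the collar $Q_{L+2}\setminus Q_L$ by $x=(1+2t/L)\,x(s)$, with $0\le t\le1$, and set there

$$
Y=\frac{\phi}{4L}\,ds,\qquad{\bf W}=(1-t)\,{\bf k}\,ds,\qquad\Phi=(1-t)\,\Phi_0(s).
$$

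These fields match at the inner edge. At the outer edge they match the background $Y_b$ with $b=\phi/(L+2)^2$, so we have constructed an admissible cell.

In the collar, $|dt|$, $|ds|$, the Jacobian and ${\bf B}$ are uniformly bounded, and $B_Y=0$. Moreover,

$$
D\Phi=-\Phi_0\,dt+(1-t)\Big(D_s\Phi_0-\frac i2\,t\,{\bf k}\cdot\boldsymbol\sigma\,\Phi_0\Big)ds.
$$

The quantities $|D_s\Phi_0|^2$, $|\Phi_0|^2$ and $|\Phi_0|^4$ are each bounded by $C(1+{\cal E})$ at the boundary point. This bounds the energy of the collar and proves (3.2).

There are two consequences. First, take a smooth field on the plane for which ${\cal E}$ and $B_Y$ are periodic, with $\langle B_Y\rangle=b$. Letting $L\to\infty$ in (3.2) gives

$$
f(b)\le\langle{\cal F}_b\rangle. \tag{3.3}
$$

Second, take any field on a sphere $S_r$, with $r\ge1$ and $\langle B_Y\rangle=b$. Put $L=r^{2/3}$ and map $Q_L$ into the sphere by the exponential map. This distorts the metric by a factor $1+O(L^2/r^2)=1+O(1/L)$. Apply (3.2) to the pulled-back field, and average over all rotations of the image. The average flux is $bL^2(1+O(1/L))$, so Jensen's inequality gives

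$$
\varepsilon\big(b(1+O(1/L))\big)\le\langle{\cal E}\rangle+\frac CL\big(1+\langle{\cal E}\rangle\big).
$$

Either $\langle{\cal E}\rangle\ge\varepsilon(b)$ already, or the last term is $O(1/L)$. Since $\varepsilon$ is locally Lipschitz, in both cases

$$
\langle{\cal F}_b\rangle_{S_r}\ge f(b)-Cr^{-2/3}, \tag{3.4}
$$

uniformly for $b$ in any bounded interval.

### 3.3 An explicit lower bound

We use the Bogomolny identity which underlies ref. [3]. Define the Hopf vector $\hat n^a=-\Phi^\dagger\sigma^a\Phi/|\Phi|^2$ as in ref. [1]. The product $\rho\hat{\bf n}$ is smooth even where $\Phi=0$. On a cell or a sphere, integration by parts gives

$$
\langle|D\Phi|^2\rangle=\langle|(D_1-iD_2)\Phi|^2\rangle+\frac{m_W^2}{g^2}\big\langle\rho\,(B_Y-{\bf B}\cdot\hat{\bf n})\big\rangle, \tag{3.5}
$$

where the indices refer to an oriented orthonormal frame. The left side is non-negative, so it is at least $t$ times the last term for every $0\le t\le1$.

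Let $b=\langle B_Y\rangle\ge0$ and $\bar\rho=\langle\rho\rangle$, so that $\langle\rho B_Y\rangle=b\bar\rho+\langle(\rho-\bar\rho)(B_Y-b)\rangle$. Completing the squares, we have

$$
\frac{|{\bf B}|^2}{2g^2}-\frac{tm_W^2}{g^2}\rho\,{\bf B}\cdot\hat{\bf n}\ge-\frac{t^2m_W^4}{2g^2}\rho^2,
$$

$$
\frac{(B_Y-b)^2}{2g'^2}+\frac{tm_W^2}{g^2}(\rho-\bar\rho)(B_Y-b)\ge-\frac{t^2m_W^2(m_Z^2-m_W^2)}{2g^2}(\rho-\bar\rho)^2.
$$

Adding the potential gives

$$
\langle{\cal F}_b\rangle\ge\frac{m_W^2}{2g^2}\Big[2tb\bar\rho-t^2m_W^2\bar\rho^2+m_H^2(1-\bar\rho)^2+(m_H^2-t^2m_Z^2)\big\langle(\rho-\bar\rho)^2\big\rangle\Big]. \tag{3.6}
$$

Now define

$$
\tau=\min(1,m_H/m_Z),\qquad b_1=\tau m_W^2,\qquad b_2=m_H^2/\tau,
$$

so that $b_1<b_2$ and $b_1b_2=2g^2V_0$. We choose $t=\min(b/m_W^2,\tau)$, which makes the last term of (3.6) non-negative. Using $m_H\ge\tau m_Z$, we find

$$
2g^2\langle{\cal F}_b\rangle\ge
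\begin{cases}
b^2+(b_1^2-b^2)\langle(1-\rho)^2\rangle,& b\le b_1,\\[2pt]
b_1\big[b_2-2(b_2-b)\bar\rho+(b_2-b_1)\bar\rho^2\big],& b\ge b_1.
\end{cases} \tag{3.7}
$$

Minimizing over $\bar\rho\ge0$ shows that $\langle{\cal F}_b\rangle\ge f_-(b)$, and hence that $f\ge f_-$, where

$$
2g^2f_-(b)=
\begin{cases}
b^2,& b\le b_1,\\[2pt]
b_1b_2-\dfrac{b_1(b_2-b)^2}{b_2-b_1},& b_1\le b\le b_2,\\[6pt]
b_1b_2,& b\ge b_2.
\end{cases} \tag{3.8}
$$

### 3.4 Upper bounds

A uniform electromagnetic field has $B_Y=B^3=b$, $\rho=1$ and $D\Phi=0$. Using it in (3.3), together with $f\le V_0$, gives

$$
f(b)\le\min\big(b^2/2g^2,\ V_0\big). \tag{3.9}
$$

Therefore $f=f_-$ outside the interval $(b_1,b_2)$, for all masses.

When $m_H\le m_Z$ we have $b_1/(b_2-b_1)=g^2/g'^2$. The function $b^2/(2g'^2)+f_-$ is then affine on $[b_1,b_2]$. It agrees with the convex function $\varepsilon$ at both ends, so it is also an upper bound for $\varepsilon$. Hence $f=f_-$ everywhere when $m_H\le m_Z$.

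When $m_H>m_Z$ we use Abrikosov's lattice state [11]. In any uniform positive Abelian field there is a solution of $(D_1-iD_2)\psi=0$ which is periodic up to gauge on a hexagonal lattice. It satisfies $\langle|\psi|^4\rangle=\beta\langle|\psi|^2\rangle^2$, with

$$
\beta=\sum_{j,k\in\mathbb Z}e^{-2\pi(j^2+jk+k^2)/\sqrt3}\simeq1.1596.
$$

For $m_W^2\le b<m_H^2$, take diagonal gauge fields and

$$
B_Y=b,\qquad B^3=m_W^2\bar\rho,\qquad\Phi=(0,\psi),\qquad\bar\rho=\frac{m_H^2-b}{\beta m_H^2-m_W^2}<1.
$$

The field seen by $\psi$ is $\frac12(b-m_W^2\bar\rho)$, which is positive as required. Equation (3.5) also holds on a period of the lattice, and gives

$$
\langle{\cal F}_b\rangle=\frac{m_W^2}{2g^2}\Big[m_H^2-2(m_H^2-b)\bar\rho+(\beta m_H^2-m_W^2)\bar\rho^2\Big].
$$

It follows from (3.3) that, in this range of $b$,

$$
f(b)\le f_+(b)=V_0-\frac{m_W^2}{2g^2}\,\frac{(m_H^2-b)^2}{\beta m_H^2-m_W^2}. \tag{3.10}
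$$

### 3.5 The value of $\Gamma$

The function $f_-$ is continuously differentiable. Two integrations by parts give $\int f_-b^{-5/2}db=\frac43\int f_-''\,b^{-1/2}db$, and hence

$$
\Gamma\ge\Gamma_-=\frac{16\pi}{3g^2}\,\frac{m_Wm_H}{\sqrt{b_1}+\sqrt{b_2}}. \tag{3.11}
$$

For $m_H\le m_Z$ this is an equality, and it reduces to (1.5).

For $m_H>m_Z$ the last denominator is $m_W+m_H$. The convex quadratic $b^2/(2g^2)-f_+(b)$ is negative at $m_W^2$ and positive at $m_H^2$, so it has one zero $m_*^2$ between them. We use (3.10) on $[m_*^2,m_H^2]$ and (3.9) elsewhere. One integration by parts gives

$$
\Gamma\le\Gamma_+=\frac{8\pi}{3g^2}\left[m_*+\frac{m_W^2(m_H-m_*)^2}{m_*(\beta m_H^2-m_W^2)}\right]. \tag{3.12}
$$

For the parameters in (C) we have $8\pi m_W/(3g^2)\simeq1579$ GeV and $m_*/m_W\simeq1.152$. The bounds are $\Gamma_-\simeq1.923$ TeV and $\Gamma_+\simeq1.943$ TeV. This proves (C).

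## 4 Monopoles of large charge

In this section we show that $f$ determines the three-dimensional energy. We write $b(r)=n/(2r^2)$ and $B_0=b(r)\hat{\bf r}$, and let ${\cal F}$ be (1.1) with $|B_Y|^2$ replaced by $|B_Y-B_0|^2$. The symbol ${\cal F}_b$ refers to the restriction of the fields to a sphere, so that ${\cal F}_b\le{\cal F}$. Since the flux through every sphere is $2\pi n$,

$$
T(r)=\int_{S_r}{\cal F}\,dS-\frac{\pi p_n}{2g^2r^2}. \tag{4.1}
$$

Let $I_n(a)$ be the integral in (1.4). Changing variable from $r$ to $b$ gives $I_n(0)=\Gamma(n/2)^{3/2}$. We fix $0<\delta<1$ and define the shell

$$
\Sigma=\{\delta\sqrt n<r<\sqrt n/\delta\}.
$$

In $\Sigma$, the field $b(r)$ ranges over a bounded interval independent of $n$. By (3.9), radii outside $\Sigma$ contribute at most $C\delta n^{3/2}$ to $I_n(0)$.

### 4.1 A lower bound for all configurations

We apply (3.4) and (4.1) to each sphere in $\Sigma$, and use $T\ge0$ on the other spheres. For every configuration and every interval of radii on which it is defined, this gives

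$$
\int T\,dr\ge\int4\pi r^2f(b(r))\,dr-C\delta n^{3/2}-C_\delta n^{7/6}. \tag{4.2}
$$

Letting $n\to\infty$ and then $\delta\to0$ proves the lower bound in (1.4), uniformly in $a$.

We can also apply $\langle{\cal F}_b\rangle\ge f_-$ directly on each sphere. This gives a bound with no error term,

$$
M_n(0)\ge\Gamma_-(n/2)^{3/2}\qquad\text{for every even }n. \tag{4.3}
$$

### 4.2 A configuration which matches the bound

We construct the configuration from the inside outwards.

*The symmetric interior.* Put $n_0=\lceil n/2\rceil$ and $n_1=\lfloor n/2\rfloor$. As a background, take the direct sum of the Dirac monopole bundles of these charges, with $\Phi=0$. In the northern gauge its covariant derivative is

$$
D^{(0)}=d+i\,{\rm diag}(n_0,n_1)\sin^2(\theta/2)\,d\varphi.
$$

It has $B_Y=B_0$, $|{\bf B}|=p_n/(2r^2)$ and $T=4\pi r^2V_0$. We leave it unchanged for $r\le\delta\sqrt n$, at a cost of at most $C\delta^3n^{3/2}$.

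*The shell.* Fix $\eta>0$. For each $b$ in $[\delta^2/2,1/(2\delta^2)]$, choose a cell with $\langle{\cal F}_b\rangle<f(b)+\eta$. Extend its perturbation to a box $Q_L\times[0,h]$, independently of $x_3$, and cut it off smoothly within unit distance of the ends. For large $h$, the mean of ${\cal F}$ over the box, with the uniform field in place of $B_0$, is less than $f(b)+2\eta$.

With the perturbation held fixed, this mean depends continuously on the background potentials in the $C^1$ norm. The same box therefore gives less than $f(b')+3\eta$ in a uniform field $b'$ close to $b$. By compactness, finitely many boxes serve for the whole interval. They are chosen independently of $n$.

Now divide space into cubes of side $n^{1/4}$. Pack each cube contained in $\Sigma$ with disjoint parallel copies of the box appropriate to its centre, with the $x_3$ axis along the radial direction there. The uncovered volume in $\Sigma$ is $O(n^{5/4})$.

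The background is Abelian, its $SU(2)_L$ curvature in $\Sigma$ is $O(1/n)$, and the gradient of its curvature is $O(n^{-1/2})$. In the radial gauge about the centre of a box, it is therefore within $O(n^{-1/4})$ in $C^1$ of the uniform background assigned to the cube. We add the perturbation of the box in that gauge. Each perturbation has compact support, so the result is a smooth configuration of charge $n$.

The density ${\cal F}$ is bounded in $\Sigma$ independently of $n$, and the cubes cut by any sphere have total volume $O(n^{5/4})$. Hence, for large $n$ and all $a$,

$$
\int_{\Sigma\cap\{r>a\}}{\cal F}\le\int_{\Sigma\cap\{r>a\}}\big(f(b(r))+5\eta\big)+C_{\delta,\eta}\,n^{5/4}. \tag{4.4}
$$

*The wall.* At $R=\sqrt n/\delta$ the fields again equal the background, and we must join them to the broken vacuum. For this we need a smooth unit doublet $\xi(\theta,\varphi)$ with

$$
|D^{(0)}\xi|\le C\sqrt n/r. \tag{4.5}
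$$

Choose a smooth $\chi\ge0$, supported in $[-\frac34,\frac34]$, with $\sum_{j\in\mathbb Z}\chi(x-j)^2=1$. Let $J=\lceil\sqrt n\rceil$, let $[j]$ denote $j$ modulo 2, and let ${\bf e}_0,{\bf e}_1$ be the basis doublets. Set

$$
\xi=\sum_{j=0}^J\chi\Big(\frac{J\theta}\pi-j\Big)\,e^{-i\ell_j\varphi}\,{\bf e}_{[j]},
$$

where $\ell_j$ is an integer nearest to $n_{[j]}\sin^2(\pi j/2J)$. Terms of equal parity have disjoint supports, so $|\xi|=1$. Since $\ell_0=0$ and $\ell_J=n_{[J]}$, the doublet is constant near each pole in the gauge which is regular there.

The $\theta$ derivative of $\xi$ is $O(J)$. On the support of a term with $0<j<J$, $\sin\theta$ is at least $1/(CJ)$ and varies by a bounded factor. Its azimuthal covariant derivative on the unit sphere is therefore bounded by

$$
\frac{|n_{[j]}\sin^2(\theta/2)-\ell_j|}{\sin\theta}\le\frac1{2\sin\theta}+\frac{Cn}J\le C\sqrt n.
$$

For $j=0$ the left side is $\frac12n_0\tan(\theta/2)\le Cn/J$, and $j=J$ is the same with $\theta\to\pi-\theta$. This proves (4.5).

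The three doublets $i\sigma^a\xi$ form an orthonormal basis of the tangent space to $S^3$ at $\xi$. There is therefore a unique isovector one-form ${\bf w}$ with $(D^{(0)}+\frac i2{\bf w}\cdot\boldsymbol\sigma)\xi=0$, and $|{\bf w}|=2|D^{(0)}\xi|$. The curvature of this new connection annihilates $\xi$, which forces ${\bf B}=B_0\hat{\bf n}$, where $\hat n^a=-\xi^\dagger\sigma^a\xi$. It is thus a purely electromagnetic monopole.

Let $t(r)$ rise smoothly from $0$ at $R$ to $1$ at $R+1$, and remain $1$ thereafter. For $r\ge R$ we set

$$
D=D^{(0)}+\frac i2\,t\,{\bf w}\cdot\boldsymbol\sigma,\qquad\Phi=\frac v{\sqrt2}\,t\,\xi.
$$

The curvature differs from the linear interpolation of the two end curvatures by $O(|t'||{\bf w}|+|{\bf w}|^2)$. Also $|D\Phi|\le C(|t'|+|{\bf w}|)$. By (4.5), ${\cal F}$ is bounded in the wall $R<r<R+1$, which therefore costs $O(R^2)=O(n)$. Outside the wall ${\cal F}=b(r)^2/(2g^2)$, whose integral is at most $\pi\delta n^{3/2}/(2g^2)$.

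Adding the contributions and using (4.1), we obtain

$$
M_n(a)\le I_n(a)+C(\delta+\eta\delta^{-3})\,n^{3/2}+C_{\delta,\eta}\,n^{5/4}.
$$

We let $n\to\infty$, then $\eta\to0$, and finally $\delta\to0$. Together with (2.3) and (4.2), this proves (B).

### 4.3 Cores of arbitrary shape

Let $K$ be a fixed core with $c>0$. By (2.2), we must show that the infimum of $\int{\cal F}_K$ is $I_n(0)+o(n^{3/2})$.

The multipole expansion gives $|B_K-B_0|\le Cn/r^3$ at large $r$, and so

$$
\int_{r>\delta\sqrt n/2}|B_K-B_0|^2\le C_\delta n^{1/2}. \tag{4.6}
$$

By the triangle inequality, the square roots of $\int{\cal F}_K$ and $\int{\cal F}$ over $r>\delta\sqrt n$ differ by $O(n^{1/4})$. The integrals themselves differ by $O(n)$ whenever either is $O(n^{3/2})$. Since ${\cal F}_K\ge0$, the lower bound follows from (4.1) and (4.2).

For the upper bound we only need to change the interior of the configuration in section 4.2. Outside a ball containing $K$, radial integration from infinity gives a potential $\alpha=O(r^{-2})$ for $(B_K-B_0)/n$. This region is simply connected, so there the connection on ${\cal L}$ is gauge equivalent to the unit Dirac connection plus $\alpha$.

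Cut off $\alpha$ smoothly between $r=\delta\sqrt n/2$ and $r=\delta\sqrt n$, which changes the curvature by $O(r^{-3})$. For $r<\delta\sqrt n$ use ${\cal L}^{n_0}\oplus{\cal L}^{n_1}$ with this connection and $\Phi=0$. The potential, hypercharge and $SU(2)_L$ terms then contribute at most $C\delta^3n^{3/2}$, $C_\delta n^{1/2}$ and $O(1)$ to $\int{\cal F}_K$, respectively. The fields join smoothly to those of section 4.2, and (4.6) controls the remaining integral. Taking the limits in the same order proves (A).

### 4.4 Where is the symmetry restored?

Take any sequence of point monopoles with $n\to\infty$ and $\int_0^\infty T\,dr=M_n(0)+o(n^{3/2})$. Define $r_j=\sqrt{n/(2b_j)}$, so that $r_2<r_1$. For fixed $0<s<s'$, let $A$ be the shell $s\sqrt n<r<s'\sqrt n$. The precise form of (D) is

$$
\langle\rho\rangle_A\to0\iff A\subset\{r<r_2\},\qquad
\langle(1-\rho)^2\rangle_A\to0\iff A\subset\{r>r_1\}. \tag{4.7}
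$$

Applying (4.2) to the radii outside $A$ bounds the energy in $A$ from above, while (3.4) bounds it from below. Hence

$$
\langle{\cal F}_b\rangle_A=\langle f(b)\rangle_A+o(1), \tag{4.8}
$$

where $\langle f(b)\rangle_A$ is independent of $n$.

For $r<r_2$ we have $f=V_0$, and (3.7) bounds the excess of $2g^2\langle{\cal F}_b\rangle$ on each sphere from below by $b_1(b_2-b_1)\bar\rho^2$. For $r>r_1$ we have $f=b^2/(2g^2)$, and the corresponding bound is $(b_1^2-b^2)\langle(1-\rho)^2\rangle$. This last weight vanishes at $r_1$, but (4.8) applied to a thin shell there shows that the contribution of that shell to $\langle(1-\rho)^2\rangle_A$ is arbitrarily small. This proves both implications from right to left.

For the converses we need two strict inequalities,

$$
f(b)<V_0\quad\text{for }0<b<b_2,\qquad f(b)<\frac{b^2}{2g^2}\quad\text{for }b>b_1. \tag{4.9}
$$

When $m_H\le m_Z$ they follow from $f=f_-$. When $m_H>m_Z$, the first follows from (3.9) and (3.10). The second is the instability of a uniform electromagnetic field [3,12]. The lowest Landau level of the W boson has squared frequency $m_W^2-b<0$, so a small lattice state in this level lowers the mean energy at fixed $Y$, and (3.3) applies.

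If $\langle\rho\rangle_A\to0$, the potential alone gives $\langle{\cal F}_b\rangle_A\ge V_0-o(1)$. Then (3.9), (4.8) and (4.9) imply that $A\subset\{r<r_2\}$.

Finally, suppose that $\langle(1-\rho)^2\rangle_A\to0$. Apply (3.4) with $\Phi$ replaced by $\sqrt{1-\eta}\,\Phi$, and compare with (4.8). For the tangential derivatives this gives $\eta\langle|D\Phi|^2\rangle_A\le V_0\eta^2+o(1)$. Since $0<\eta<1$ is arbitrary, $\langle|D\Phi|^2\rangle_A\to0$.

Now multiply (3.5) by $b(r)$ and average over $A$. The magnetic fields are bounded in mean square and $\rho\to1$ in mean square, so $\langle b^2\rangle_A\le\langle b|{\bf B}|\rangle_A+o(1)$. Using $|{\bf B}|^2\ge2b|{\bf B}|-b^2$, we obtain $\langle{\cal F}_b\rangle_A\ge\langle b^2\rangle_A/(2g^2)-o(1)$. Then (3.9), (4.8) and (4.9) imply that $A\subset\{r>r_1\}$. This completes the proof of (D).

## 5 Summary and conclusions

We have sharpened the obstruction to regular monopoles in the SM into an asymptotic formula for the energy of magnetic charge. The main results are as follows.

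- The least energy outside a connected core has the expansion (1.2). The core enters only through its capacity, and the term of order $n^{3/2}$ is fixed by the EWT. This bounds the monopole mass from below in any completion which reduces to the EWT outside the core and has non-negative energy inside it.

- The constant $\Gamma$ is given by (1.5) when $m_H\le m_Z$. In that range the inequality (4.3) holds at every even charge with the best possible constant. For the measured masses, $\Gamma$ lies between $1.92$ and $1.95$ TeV.

- Counting only the vacuum energy inside $r_2$, as in ref. [5], gives $\pi v^2/(6m_H)\simeq0.25$ TeV in place of $\Gamma$, which is too small by more than a factor of seven. A bubble with a thin wall, as in ref. [6], corresponds to using the right side of (3.9) for $f$, and gives $8\pi\sqrt{m_Wm_H}/(3g^2)\simeq1.97$ TeV. Our bounds show that this is accurate to $2.5$ per cent. It is strictly too large for all couplings, because (3.9) has a concave corner whereas $\varepsilon$ is convex.

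- Every sequence of nearly minimal point monopoles has a symmetric interior and a broken exterior. They are separated by a corona whose thickness grows as $\sqrt n$, and for the measured masses its radii are those predicted in ref. [4].

These results concern the classical bosonic theory in flat space. They are statements about infima, and we have neither assumed nor proved that a minimizer exists. They are aimed at large charge: at $n=2$, (4.3) is weaker than the bound $2\pi v/g\simeq2.37$ TeV of ref. [8]. Closing the remaining one per cent gap in (1.6) requires the planar ground state energy for $m_W^2<b<m_H^2$, which we have bounded but not calculated.
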